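\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\widetilde{\mathcal{G}}}
\newcommand{\fg}{\mathfrak{g}}
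\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ip}{\mathbin{\lrcorner}}

\title[Commuting vector fields and the coupled equations]{Commuting vector fields and\\ the K\"ahler--Yang--Mills equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the main result of \'Alvarez-C\'onsul, Garcia-Fernandez and Garc\'ia-Prada on the K\"ahler--Yang--Mills equations: the moment map interpretation, the symmetric space of pairs of metrics, and the obstructions given by the $\alpha$-Futaki character and the $\alpha$-K-energy. The proof rests on two integrations by parts and on the fact that certain complex vector fields on the principal bundle commute, because they have enough common first integrals. As an application we recover the deformation of solutions.
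\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In this paper we revisit the foundations of the coupled K\"ahler--Yang--Mills equations, introduced by \'Alvarez-C\'onsul, Garcia-Fernandez and Garc\'ia-Prada in \cite{AGG}. Let $X$ be a compact connected complex manifold with a K\"ahler class $\Omega$, let $G$ be a compact Lie group with an invariant inner product on its Lie algebra $\fg$, and let $E^c$ be a holomorphic principal $G^c$-bundle over $X$. Write $B$ for the space of pairs $b=(\omega,H)$ formed by a K\"ahler form in $\Omega$ and a reduction of $E^c$ to $G$. The \emph{coupled equations} with constants $\alpha=(\alpha_0,\alpha_1)\in\RR^2$ are
\begin{equation}\label{eq:coupled}
\left.\begin{array}{l}
\Lambda F=z\\
\alpha_0S+\alpha_1\Lambda^2(F\wedge F)=c
\end{array}\right\},
\end{equation}
where $S$ is the scalar curvature of $\omega$, $F$ is the curvature of the Chern connection of $H$, and $z\in\fz=\fg^G$ and $c\in\RR$ are topological constants.

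The main result of \cite{AGG} is spread over several statements there, and has four parts.
\begin{enumerate}
\item[(a)] The equations express the vanishing of a moment map for the extended gauge group $\cX$ \cite[Propositions~2.1 and~2.4]{AGG}.
\item[(b)] The space $B$ is a symmetric space with holonomy in $\cX$ \cite[Theorem~3.6]{AGG}.
\item[(c)] There is a character $\cF$ of $\Lie\Aut E^c$, computable from any $b\in B$, which vanishes when a solution exists \cite[Theorem~3.9]{AGG}.
\item[(d)] For $\alpha_0,\alpha_1>0$, the solutions are the critical points of a function $\cM$ on $B$ which is convex along geodesics. If $B$ is geodesically convex, a solution is unique up to automorphisms and forces a lower bound for $\cM$ and geodesic semistability \cite[Proposition~3.10, Corollary~3.11, Proposition~3.14(2)]{AGG}.
\end{enumerate}
We prove these, in the same generality, as Theorems~\ref{thm:mm}, \ref{thm:symm}, \ref{thm:futaki} and~\ref{thm:energy}. Besides the existence of the Chern connection, the proof uses only Cartan's formula, Stokes' theorem and the $dd^c$-lemma.

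In \S\ref{sec:mm} we prove (a) by two integrations by parts. The original argument develops moment maps for group extensions and quotes the theorem of Fujiki \cite{Fj} and Donaldson \cite{D1} on the scalar curvature. We do not need the former, and we include a short proof of the latter, valid for almost complex structures.

The principal simplification is in \S\ref{sec:symm}. In \cite{AGG}, part (b), on which (c) and (d) depend, is reached through a double fibration involving the space of all holomorphic structures, a formally integrable complex structure on an infinite-dimensional group, a principal bundle over $B$ with infinite-dimensional structure group, and the holonomy theorem for a connection on that bundle. We replace all of this by one finite-dimensional observation. A family of pairs depending on two parameters determines two complex vector fields $D_1,D_2$ on $E^c\times\RR^2$. Both annihilate the antiholomorphic derivatives of a local K\"ahler potential and the Gram matrix of the reduction. No non-zero $(1,0)$-vector on $E^c$ does so, and therefore
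\begin{equation}\label{eq:flat-intro}
[D_1,D_2]=0 .
\end{equation}
The imaginary part of \eqref{eq:flat-intro} says that the connection on $B$ is torsion-free, and the real part is the formula for its curvature.

In \S\ref{sec:obstr} we deduce (c) and (d). In \S\ref{sec:def}, which is not needed for (a)--(d), we apply the resulting Hessian formula to recover the deformation theorems \cite[Theorems~4.10, 4.11 and~4.18]{AGG}.

Several other approaches to parts of this theory are now available. Dervan and Hallam \cite{DH} obtain the moment maps for the scalar curvature and for Hermitian--Yang--Mills connections from equivariant Chern--Weil theory on universal families, and Garc\'ia-Prada, Salamon and Trautwein \cite{GST} treat the Ricci form as a moment map. For vector bundles, Futaki and Shi \cite{FS} give a closed formula for $\cM$, taking its existence from \cite{AGG}. Closest to our aim is the work of Pingali and Yao \cite[\S2]{PY}, who avoid the abstract framework for vector bundles by expanding the variations of $\cM$ term by term. Here those expansions are unnecessary. They also prove uniqueness and a lower bound without geodesic convexity, when the bundle is simple and $\Aut X$ is discrete. That result goes beyond \cite{AGG}, and we do not reprove it.

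Our argument borrows the following ideas. For trivial $G$, part (b) is due to Mabuchi \cite{Mab1}, Semmes \cite{Se} and Donaldson \cite{D2}, and \eqref{eq:flat-intro} is the known commutation of horizontal lifts in a relative K\"ahler fibration (see \cite[\S2]{WW}). The use of the derivatives of the potential as coordinates goes back to \cite{Se}. What we add is that the reduction supplies exactly the missing first integrals, so that (b) follows at once. Lemma~\ref{lem:conn} is a condensed form of the calculation in \cite[Proposition~1.6]{AGG}, and Lemma~\ref{lem:scal} uses Donaldson's description of complex structures by $(n,0)$-forms \cite[\S2]{D3}. The deductions in \S\ref{sec:obstr} follow the pattern of \cite{Bo,Mab2,D2}, as do those in \cite{AGG}. In \S\ref{sec:def} we use the method of LeBrun and Simanca \cite{LS}, in its usual version with a maximal torus (as in \cite{La}).

\section{The moment map}\label{sec:mm}

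In this section we differentiate the two summands of the moment map, one depending on the connection and the other on the almost complex structure. No integrability is assumed.

We fix a compact connected symplectic manifold $(X,\omega)$ of dimension $2n$, a principal $G$-bundle $E$ over $X$, and $z\in\fz$. We put $\omega^{[k]}=\omega^k/k!$, which is zero for $k<0$. In a wedge product of two $(\ad E)$-valued forms, the coefficients are paired by the inner product of $\fg$. Thus
\[
\Lambda F\,\omega^{[n]}=F\wedge\omega^{[n-1]},\qquad
\Lambda^2(F\wedge F)\,\omega^{[n]}=2F\wedge F\wedge\omega^{[n-2]} .
\]
The extended gauge group $\cX$ consists of the automorphisms of $E$ which cover Hamiltonian diffeomorphisms. An element $\zeta\in\Lie\cX$ is a $G$-invariant vector field on $E$ whose projection $\eta=\eta_\phi$ to $X$ satisfies
\[
\eta\ip\omega=d\phi,\qquad \int_X\phi\,\omega^{[n]}=0 .
\]
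We keep such a $\zeta$ fixed during the calculations.

\subsection{Variation of the connection}

Let $\cA$ be the space of connection $1$-forms $\theta$ on $E$, with the symplectic form $\omega_\cA(a,a')=\int_Xa\wedge a'\wedge\omega^{[n-1]}$. Write $F$ for the curvature of $\theta$ and $\xi=\theta(\zeta)\in\Omega^0(\ad E)$. By Cartan's formula,
\begin{equation}\label{eq:cartan}
L_\zeta\theta=d_\theta\xi+\eta\ip F .
\end{equation}
Set $M=F\wedge\omega^{[n-1]}-z\,\omega^{[n]}$ and
\[
m(\theta)=\int_X\xi\wedge M-\int_X\phi\left(\tfrac12F\wedge F\wedge\omega^{[n-2]}-F\wedge z\,\omega^{[n-1]}\right).
\]

\begin{lemma}\label{lem:conn}
For all $a\in\Omega^1(\ad E)$, we have $dm(a)=-\omega_\cA(L_\zeta\theta,a)$.
\end{lemma}

\begin{proof}
Put $N=F\wedge\omega^{[n-2]}-z\,\omega^{[n-1]}$, so that $d_\theta N=0$. The variations of $\xi$ and $F$ are $a(\eta)$ and $d_\theta a$. Hence, by Stokes' theorem,
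\begin{align*}
dm(a)&=\int_X a(\eta)\wedge M+\xi\wedge d_\theta a\wedge\omega^{[n-1]}-\phi\,d_\theta a\wedge N\\
&=\int_X a(\eta)\wedge M-d_\theta\xi\wedge a\wedge\omega^{[n-1]}+d\phi\wedge a\wedge N .
\end{align*}
The form $a\wedge M$ has degree $2n+1$, so it vanishes. Contracting it with $\eta$ gives
\[
a(\eta)\wedge M+d\phi\wedge a\wedge N=-(\eta\ip F)\wedge a\wedge\omega^{[n-1]},
\]
and the lemma follows from \eqref{eq:cartan}.
\end{proof}

\subsection{Variation of the almost complex structure}

Let $\cJ$ be the space of almost complex structures compatible with $\omega$, with the symplectic form $\omega_\cJ(P,Q)=\frac12\int_X\tr(JPQ)\,\omega^{[n]}$. Given $J\in\cJ$, let $\Psi$ be a local $(n,0)$-form of unit length, so that $\nu=\Psi\wedge\bar\Psi$ is a universal constant times $\omega^{[n]}$. There is a unique real $1$-form $\gamma$ with
\begin{equation}\label{eq:gamma}
d\Psi=i\gamma\wedge\Psi+\big(\text{a form of type }(n-1,2)\big).
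\end{equation}
Then $i\gamma$ is the connection form of the Chern connection of the canonical bundle. The Hermitian scalar curvature is defined by $S_J\,\omega^{[n]}=2\,d\gamma\wedge\omega^{[n-1]}$. For integrable $J$, $d\gamma$ is the Ricci form and $S_J$ is the Riemannian scalar curvature.

\begin{lemma}[Fujiki, Donaldson]\label{lem:scal}
Along any curve $J_t$ in $\cJ$,
\[
\frac{d}{dt}\int_X\phi\,S_J\,\omega^{[n]}=\omega_\cJ(L_\eta J,\dot J).
\]
\end{lemma}

\begin{proof}
We start from the identity
\begin{equation}\label{eq:gamma-eta}
i\gamma(\eta)\,\nu=L_\eta\Psi\wedge\bar\Psi-d(\eta^{1,0}\ip\nu).
\end{equation}
Indeed, $\eta^{1,0}\ip\nu=(\eta\ip\Psi)\wedge\bar\Psi$, so the right-hand side is $(\eta\ip d\Psi)\wedge\bar\Psi+(-1)^n(\eta\ip\Psi)\wedge d\bar\Psi$ by Cartan's formula. When we substitute \eqref{eq:gamma}, the $(n-1,2)$-part drops out by type, and what remains is $i\gamma(\eta)\nu$.

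Since $\nu$ is independent of $t$, the $(n,0)$-part of $\dot\Psi$ is an imaginary multiple of $\Psi$. We adjust the phase of $\Psi_t$ to make it zero. Two such choices differ by a phase independent of $t$, so $\dot\gamma$ is globally defined. Also $\dot\Psi\wedge\bar\Psi=0$, and applying $L_\eta$ to this equality we find
\begin{equation}\label{eq:skew}
\frac{d}{dt}\big(L_\eta\Psi\wedge\bar\Psi\big)=L_\eta\Psi\wedge\dot{\bar\Psi}-\dot\Psi\wedge L_\eta\bar\Psi .
\end{equation}

The right-hand side is computed by linear algebra. Put $P=L_\eta J$ and $Q=\dot J$, and let an endomorphism $P$ act on forms as the derivation extending $e\mapsto e\circ P$. Differentiating the condition $e\circ J=ie$ on $(1,0)$-forms shows that $\dot\Psi=-\frac i2Q\Psi$, and that $L_\eta\Psi=-\frac i2P\Psi$ modulo $\Psi$. Applying $Q$ to $P\Psi\wedge\bar\Psi=0$ gives $P\Psi\wedge Q\bar\Psi=-\tr(PQ|_{T^{1,0}})\,\nu$. Hence \eqref{eq:skew} equals
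\[
-\tfrac14\tr\big([P,Q]|_{T^{1,0}}\big)\,\nu=\tfrac i4\tr(JPQ)\,\nu .
\]
Differentiating \eqref{eq:gamma-eta} in $t$ and integrating, we obtain $2\int_X\dot\gamma(\eta)\,\omega^{[n]}=\omega_\cJ(P,Q)$. Finally,
\[
\int_X\phi\,\dot S\,\omega^{[n]}=2\int_X\dot\gamma\wedge d\phi\wedge\omega^{[n-1]}=2\int_X\dot\gamma(\eta)\,\omega^{[n]} .\qedhere
\]
\end{proof}

\subsection{The coupled equations}

For $\alpha\in\RR^2$ and $(J,\theta)\in\cJ\times\cA$, define
\begin{align}
S_\alpha&=-\alpha_0S_J-\alpha_1\Lambda^2(F\wedge F)+4\alpha_1\Lambda F\wedge z,\notag\\
\langle\mu(J,\theta),\zeta\rangle&=\int_X\big(\phi\,S_\alpha+4\alpha_1\,\xi\wedge(\Lambda F-z)\big)\,\omega^{[n]} .\label{eq:mu}
\end{align}

\begin{theorem}\label{thm:mm}
The map $\mu$ is an equivariant moment map for the action of $\cX$ on $\cJ\times\cA$ by push-forward, with respect to $\alpha_0\omega_\cJ+4\alpha_1\omega_\cA$. That is,
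\begin{equation}\label{eq:mm}
d\langle\mu,\zeta\rangle(\dot J,\dot\theta)=-\alpha_0\,\omega_\cJ(L_\eta J,\dot J)-4\alpha_1\,\omega_\cA(L_\zeta\theta,\dot\theta).
\end{equation}
Solutions of \eqref{eq:coupled} are zeros of $\mu$, and the converse holds if $\alpha_1\ne0$.
\end{theorem}

\begin{proof}
We have $\langle\mu,\zeta\rangle=4\alpha_1m-\alpha_0\int_X\phi S_J\omega^{[n]}$, so \eqref{eq:mm} follows from the two lemmas. Equivariance is a change of variables in \eqref{eq:mu}. Since $\phi$ and $\xi$ can be chosen independently, $\mu$ vanishes exactly when $S_\alpha$ is constant and $\alpha_1(\Lambda F-z)=0$. This gives the last assertion.
\end{proof}

\section{The symmetric space of pairs}\label{sec:symm}

In this section we define the affine connection on $B$ and read off its torsion and curvature from \eqref{eq:flat-intro}. From now on the complex structures $J$ of $X$ and $I$ of $E^c$ are fixed and integrable, and $dd^c=2i\partial\dbar$. All brackets are Lie brackets of vector fields. Calculus on $B$ is understood in terms of smooth families of pairs with finitely many parameters.

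\subsection{Tangent vectors as vector fields on the bundle}

Choose an embedding $G\subset\operatorname{U}(r)$, so that $G^c=G\exp(i\fg)\subset\operatorname{GL}(r,\CC)$, and extend the inner product of $\fg$ complex bilinearly. We identify a reduction $E_H\subset E^c$ with its \emph{Gram matrix}
\[
h\colon E^c\longrightarrow G^c,\qquad h(pg)=g^*g\quad(p\in E_H,\ g\in G^c),
\]
and write $b=(\omega,h)$. The Chern connection is the $(1,0)$-form on $E^c$
\begin{equation}\label{eq:chern}
\theta=h^{-1}\partial h=\tfrac12\,h^{-1}(dh-i\,dh\circ I).
\end{equation}
Sections $\xi$ of $\ad E_H$ are the equivariant maps $E^c\to\fg^c$ which take values in $\fg$ along $E_H$. By the polar decomposition, every other reduction is $he^{2i\xi}$ for a unique such $\xi$. Together with the $dd^c$-lemma, this shows that $B$ is smoothly contractible and that $T_bB$ consists of the pairs $(dd^c\phi,2ih\xi)$.

Let $\cX_b$ be the extended gauge group of $E_H$ over $(X,\omega)$, acting on $E^c$. Its Lie algebra consists of the real $G^c$-invariant vector fields $\zeta$ with $\zeta h=0$ which project to Hamiltonian vector fields $\eta_\phi$. Such a field is determined by its \emph{components} $\phi$ and $\xi=\theta(\zeta)$, and these are arbitrary. The complex vector field $Z=I\zeta+i\zeta$ has type $(1,0)$ and satisfies
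\begin{equation}\label{eq:Z}
Z\ip\omega=2i\dbar\phi,\qquad Zh=h\,\theta(Z)=2ih\xi .
\end{equation}
Since $L_\zeta b=0$, it follows that
\[
\Lie\cX_b\longrightarrow T_bB,\qquad \zeta\longmapsto L_{I\zeta}b=L_Zb=(dd^c\phi,\,2ih\xi)
\]
is an isomorphism. We denote its inverse by $v\mapsto\zeta_v$, and the projection of $\zeta_v$ to $X$ by $\eta_v$.

Given a curve $b_t$ in $B$, let $g_t$ be the flow of the time-dependent vector field $-I\zeta_{\dot b}$, with $g_0=\Id$. It exists for all $t$, because the field is $G^c$-invariant and $X$ is compact. As $\dot b=L_{I\zeta_{\dot b}}b$, we have
\begin{equation}\label{eq:moser}
g_t^*b_t=b_0 .
\end{equation}
Hence $g_{t*}$ maps $\Lie\cX_{b_0}$ onto $\Lie\cX_{b_t}$, and we take this map as parallel transport. In other words, the covariant derivative of a vector field $w_t$ along $b_t$ is defined by
\begin{equation}\label{eq:nabla}
\zeta_{\nabla_tw}=g_{t*}\frac{d}{dt}\big(g_t^*\zeta_w\big)=\big[\partial_t-I\zeta_{\dot b},\,\zeta_w\big].
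\end{equation}
Since $\zeta_{\dot b}$ is linear in $\dot b$, this is an affine connection on $B$. It is the connection of \cite[\S3.2]{AGG}, which has the same parallel transport. (The field called $\zeta_I(v)$ there is our $-\zeta_v$.)

\subsection{Torsion, curvature and holonomy}

Consider a family of pairs $b$ depending on real parameters $t_1,t_2$. Put $\zeta_j=\zeta_{\partial_jb}$ and $Z_j=I\zeta_j+i\zeta_j$. On the product of $E^c$ with the parameter space, define
\[
T_j=\partial_j-I\zeta_j,\qquad D_j=T_j-i\zeta_j=\partial_j-Z_j\qquad(j=1,2).
\]

\begin{lemma}\label{lem:flat}
The vector fields $D_1$ and $D_2$ commute. Equivalently,
\begin{equation}\label{eq:flat}
[T_1,\zeta_2]=[T_2,\zeta_1],\qquad [T_1,T_2]=[\zeta_1,\zeta_2].
\end{equation}
\end{lemma}

\begin{proof}
Write the K\"ahler forms of the family as $\omega_0+dd^c\varphi$, with $\varphi$ smooth in the parameters. In local holomorphic coordinates $x^k$ on $X$, let $\Phi$ be the sum of $\varphi$ and a fixed local potential of $\omega_0$, and put $\Phi_{\bar k}=\partial\Phi/\partial\bar x^k$. Then $\omega=2i\sum_k d\Phi_{\bar k}\wedge d\bar x^k$, and $\partial_j\Phi$ is a Hamiltonian for $\zeta_j$. So \eqref{eq:Z} says precisely that
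\[
D_j\Phi_{\bar k}=0,\qquad D_jh=0 .
\]
The commutator $C=[D_1,D_2]$ therefore annihilates $\Phi_{\bar k}$ and $h$. Moreover,
\[
C=\partial_2Z_1-\partial_1Z_2+[Z_1,Z_2]
\]
is tangent to $E^c$ and has type $(1,0)$. The complex Hessian of $\Phi$ is invertible, so the equations $C\Phi_{\bar k}=0$ force $C$ to be vertical. Then $\theta(C)=h^{-1}Ch=0$ gives $C=0$. The identities \eqref{eq:flat} are the imaginary and real parts of this equation.
\end{proof}

\begin{theorem}\label{thm:symm}
The connection $\nabla$ on $B$ is torsion-free. Its curvature $R$ is given by
\begin{equation}\label{eq:R}
\zeta_{R(u,v)w}=[[\zeta_u,\zeta_v],\zeta_w]
\end{equation}
and is covariantly constant. Its holonomy at $b$ is contained in $\cX_b$, acting on $T_bB\cong\Lie\cX_b$ by the adjoint representation.
\end{theorem}

\begin{proof}
By \eqref{eq:nabla}, covariant differentiation in the direction $t_j$ is the bracket with $T_j$. The first identity in \eqref{eq:flat} is thus the vanishing of the torsion. The second, with the Jacobi identity, is \eqref{eq:R}. Parallel transport is push-forward by a diffeomorphism, so it preserves brackets, and hence $\nabla R=0$.

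For the holonomy, take a loop $b_{t,1}$ at $b$ and a contraction $b_{t,s}$ of it, where $(t_1,t_2)=(t,s)\in[0,1]^2$ and $b_{t,0}=b_{0,s}=b_{1,s}=b$. Let $g_{t,s}$ be the flow associated with the curve $t\mapsto b_{t,s}$. Pull back by the diffeomorphism $(p,t,s)\mapsto(g_{t,s}(p),t,s)$. Then $T_1$ becomes $\partial_t$, and $T_2$ becomes $\partial_s+W_{t,s}$, with $W_{t,s}$ tangent to $E^c$ and $W_{0,s}=0$. The second identity in \eqref{eq:flat} becomes
\[
\partial_tW_{t,s}=g_{t,s}^*[\zeta_1,\zeta_2]\in\Lie\cX_b ,
\]
so $W_{1,s}\in\Lie\cX_b$. At $t=1$ we have $T_2=\partial_s$, which means that $s\mapsto g_{1,s}^{-1}$ is the flow of $W_{1,s}$. It starts at the identity, and therefore $g_{1,1}\in\cX_b$.
\end{proof}

\section{Obstructions to the existence of solutions}\label{sec:obstr}

In this section we regard the moment map as a $1$-form on $B$ and compute its covariant derivative. The character and the K-energy are then immediate. We take $z\in\fz$ to be the element such that $\int_Xz_0\wedge(\Lambda F-z)\,\omega^{[n]}=0$ for all $z_0\in\fz$. By Chern--Weil theory, $z$ and the average $\hat S_\alpha$ of $S_\alpha$ do not depend on $b\in B$.

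\subsection{The Hessian formula}

Let $\mu_b$ be the moment map \eqref{eq:mu} for $E_H$ over $(X,\omega)$. For $v,w\in T_bB$, define
\begin{align*}
\sigma(v)&=\langle\mu_b(J,\theta),\zeta_v\rangle,\\
q(v,w)&=\tfrac12\alpha_0\,\langle L_{\eta_v}J,L_{\eta_w}J\rangle_{L^2}+4\alpha_1\,\langle L_{\zeta_v}\theta,L_{\zeta_w}\theta\rangle_{L^2}.
\end{align*}
Here the endomorphisms $L_\eta J$ are symmetric, and their pointwise inner product is the trace of their composition. The $1$-form $\sigma$ vanishes at every solution of \eqref{eq:coupled}. Note that $I$ is determined by $J$ and $\theta$, and determines them once $h$ is given. So for $\alpha_0\alpha_1>0$,
\begin{equation}\label{eq:null}
q(v,v)=0\iff L_{\zeta_v}I=0 .
\end{equation}

\begin{proposition}\label{prop:hess}
For any $\alpha\in\RR^2$ and any vector field $w_t$ along a curve $b_t$,
\begin{equation}\label{eq:hess}
\frac{d}{dt}\sigma(w)=\sigma(\nabla_tw)+q(\dot b,w).
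\end{equation}
Moreover, $\sigma=d\cM$ for a function $\cM\colon B\to\RR$, unique up to a constant.
\end{proposition}

\begin{proof}
It is enough to work at $t=0$. Put $\zeta=\zeta_{\dot b_0}$ and $\eta=\eta_{\dot b_0}$. By \eqref{eq:moser} and a change of variables,
\[
\sigma(w_t)=\big\langle\mu_{b_0}(g_t^*J,\,g_t^*\theta_t),\,g_t^*\zeta_{w_t}\big\rangle .
\]
The derivative of the last argument contributes $\sigma(\nabla_tw)$. Since $I$ is integrable,
\[
\frac{d}{dt}g_t^*I=-L_{I\zeta}I=-I\circ L_\zeta I=(L_\zeta I)\circ I .
\]
We project this identity to $X$, and also insert it in \eqref{eq:chern}, using $g_t^*h_t=h_0$ and $\zeta h_0=0$. This gives
\begin{equation}\label{eq:rot}
\frac{d}{dt}g_t^*J=(L_\eta J)\circ J,\qquad \frac{d}{dt}g_t^*\theta_t=(L_\zeta\theta)\circ J .
\end{equation}
Now $-\omega_\cJ(P,QJ)=\frac12\langle P,Q\rangle_{L^2}$ and $-\omega_\cA(a,a'\circ J)=\langle a,a'\rangle_{L^2}$, so \eqref{eq:hess} follows from \eqref{eq:mm}. As $q$ is symmetric and $\nabla$ is torsion-free, $\sigma$ is closed. It is exact because $B$ is contractible.
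\end{proof}

\subsection{The $\alpha$-Futaki character}

Let $\Aut_0E^c$ be the identity component of the group of holomorphic automorphisms of the principal bundle, which are allowed to move the base. Its Lie algebra consists of the $G^c$-invariant real holomorphic vector fields $y$, and has the complex structure $I$. Given such a $y$ and $b\in B$, let $\phi$ be the complex function of mean zero with $L_{Iy+iy}\,\omega=dd^c\phi$, and set
\begin{equation}\label{eq:futaki}
\cF(y)=-\int_X\big(\phi\,S_\alpha+4\alpha_1\,\theta(y)\wedge(\Lambda F-z)\big)\,\omega^{[n]} .
\end{equation}

\begin{theorem}\label{thm:futaki}
For any $\alpha\in\RR^2$, the map $\cF\colon\Lie\Aut E^c\to\CC$ is independent of $b\in B$ and is a complex character. It is zero if \eqref{eq:coupled} has a solution in $B$, and more generally if $\sigma$ has a zero.
\end{theorem}

\begin{proof}
The group $\Aut_0E^c$ acts on $B$ preserving $\sigma=d\cM$. Hence $\chi(f)=\cM(f_*b)-\cM(b)$ is independent of $b$, and $\chi$ is a homomorphism from $\Aut_0E^c$ to $\RR$. Its derivative $\chi'(y)=-\sigma(L_yb)$ is then independent of $b$ and invariant under conjugation, so it vanishes on brackets. As in \eqref{eq:Z}, we have $L_{Iy+iy}\,b=(dd^c\phi,\,2ih\,\theta(y))$, and so
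\[
\cF(y)=\chi'(Iy)+i\chi'(y).
\]
This is complex linear, and it vanishes on brackets because $I[y,y']=[Iy,y']$. For the last assertion, compute $\chi'$ at a zero of $\sigma$.
\end{proof}

\subsection{The $\alpha$-K-energy}

The function $\cM$ is the $\alpha$-K-energy. Following \cite{AGG}, we say that $B$ is \emph{geodesically convex} if any two points are joined by a smooth geodesic. We say that $(X,\Omega,E^c)$ is \emph{geodesically semistable} if $\lim_{t\to\infty}\sigma(\dot b_t)\ge0$ along every geodesic ray.

\begin{theorem}\label{thm:energy}
Let $\alpha_0,\alpha_1>0$. Then $\cM$ is convex along geodesics. If $B$ is geodesically convex and contains a solution $b_0$ of \eqref{eq:coupled}, then:
\begin{enumerate}
\item[\textup{(1)}] $\cM\ge\cM(b_0)$ on $B$;
\item[\textup{(2)}] $(X,\Omega,E^c)$ is geodesically semistable;
\item[\textup{(3)}] every solution in $B$ lies in the orbit of $b_0$ under $\Aut_0E^c$.
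\end{enumerate}
\end{theorem}

\begin{proof}
Along a geodesic, \eqref{eq:hess} reads $\frac{d^2}{dt^2}\cM(b_t)=q(\dot b,\dot b)\ge0$. If the geodesic starts at $b_0$, the initial slope is zero, which gives (1). Along a ray with negative limiting slope, $\cM$ tends to $-\infty$, so (2) follows from (1). If $b_1$ is a second solution, the slope along a geodesic from $b_0$ to $b_1$ vanishes at both ends, so $q(\dot b,\dot b)=0$ throughout. By \eqref{eq:null}, the fields $\zeta_{\dot b}$ and $I\zeta_{\dot b}$ are holomorphic. Hence $g_1\in\Aut_0E^c$, and $g_{1*}b_0=b_1$ by \eqref{eq:moser}.
\end{proof}

\begin{remark}
We did not need the geodesic equation in components, but it can be read off from \eqref{eq:rot}. If $\dot b=(dd^c\phi,2ih\xi)$, the field $g_t^*\zeta_{\dot b}$ is constant exactly when
\[
d\big(\dot\phi-|d\phi|^2\big)=0,\qquad \dot\xi-2\,d_\theta\xi(J\eta_\phi)-F(\eta_\phi,J\eta_\phi)=0 .
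\]
This agrees with \cite[Proposition~3.17]{AGG}, where $\xi=i\dot H$.
\end{remark}

\section{Deformation of solutions}\label{sec:def}

In this section we vary the coupling constants and the K\"ahler class. The linearized equations at a solution are already contained in Proposition~\ref{prop:hess}, so only Schauder theory and the implicit function theorem have to be added.

\subsection{The linearized equations}

Let $b=(\omega,h)$ be a solution of \eqref{eq:coupled}. We treat two cases together:
\begin{enumerate}
\item[(i)] $\alpha_0\alpha_1>0$, in which case we put $\kappa=4\alpha_1$;
\item[(ii)] $\alpha=(1,0)$ and $(X,\omega)$ has no non-zero Hamiltonian Killing fields, in which case we put $\kappa=1$.
\end{enumerate}
Let $\cV=C^\infty(X)\oplus\Omega^0(\ad E_H)$, with its $L^2$ inner product. We no longer normalize Hamiltonians, so each $(\phi,\xi)\in\cV$ is a pair of components of some $\zeta\in\Lie\cX_b$. Let $\cN\subset\cV$ be the subspace where $\zeta$ is holomorphic. In case (ii), $\cN=\RR\oplus\ker d_\theta$.

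For $\alpha'$ near $\alpha$, a small real harmonic $(1,1)$-form $\lambda$ and small $v=(\phi,\xi)\in\cV$, put
\begin{align*}
b'&=(\omega+\lambda+dd^c\phi,\ he^{2i\xi}),\\
\bT(\alpha',\lambda,v)&=\big(S_{\alpha'}(b'),\ \kappa'\Ad(e^{i\xi})(\Lambda'F'-z')\big)\in\cV .
\end{align*}
Primes refer to $\alpha'$, $b'$ and $\Omega'=\Omega+[\lambda]$. The factor $\Ad(e^{i\xi})$ identifies $\ad E_{H'}$ with $\ad E_H$. For $0<\beta<1$, the map $\bT$ is smooth for $v$ in $C^{4,\beta}\oplus C^{3,\beta}$, with values in $C^{0,\beta}\oplus C^{1,\beta}$. Let $\bL$ be its derivative in $v$ at $(\alpha,0,0)$.

\begin{lemma}\label{lem:L}
The space $\cN$ is finite-dimensional, and $\bL$ is an isomorphism between the orthogonal complements of $\cN$ in these H\"older spaces.
\end{lemma}

\begin{proof}
The value $\sigma(w)$ is the $L^2$ product of $\big(S_\alpha-\hat S_\alpha,\,4\alpha_1(\Lambda F-z)\big)$ with components of $\zeta_w$, and the first factor vanishes at $b$. In case (i), \eqref{eq:hess} therefore gives $\langle\bL v,w\rangle=q(v,w)$. In case (ii), we apply \eqref{eq:hess} with constants $(1,0)$, and then with constants $(0,\frac14)$ and vertical $\zeta_{w_t}$, for which $\zeta_{\nabla_tw}$ is also vertical. This gives
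\[
\langle\bL v,(\phi_1,\xi_1)\rangle=\tfrac12\langle L_{\eta_v}J,L_{\eta_{\phi_1}}J\rangle+\langle L_{\zeta_v}\theta,d_\theta\xi_1\rangle .
\]
In both cases it follows that the smooth kernel of $\bL$ is $\cN$ and that the image is orthogonal to $\cN$.

The diagonal entries of $\bL$ are $\alpha_0\Delta^2$ and $\kappa\,d_\theta^*d_\theta$, up to terms of lower order. The other two entries have order at most two, so they are compact in the chosen norms. Thus $\bL$ is Fredholm of index zero, and its kernel is smooth by elliptic regularity. The lemma follows.
\end{proof}

\subsection{Existence of nearby solutions}

A pair is \emph{extremal} \cite[Definition~4.1]{AGG} if $\big(S_\alpha,\,4\alpha_1(\Lambda F-z)\big)$ are components of a holomorphic vector field $\zeta$. In that case \eqref{eq:futaki} gives
\[
-\cF(\zeta)=\|S_\alpha-\hat S_\alpha\|^2+16\alpha_1^2\,\|\Lambda F-z\|^2 .
\]
So for $\alpha_1\neq0$, an extremal pair is a solution if and only if $\cF=0$.

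\begin{theorem}\label{thm:def}
Let $b$ be a solution of \eqref{eq:coupled}, and let $(\alpha',\Omega')\in\RR^2\times H^{1,1}(X,\RR)$ be sufficiently close to $(\alpha,\Omega)$.
\begin{enumerate}
\item[\textup{(1)}] In case \textup{(i)}, there is an extremal pair for $(\alpha',\Omega')$. It is a solution if the character of $(\alpha',\Omega')$ vanishes, and in particular if $\Aut E^c$ is finite.
\item[\textup{(2)}] In case \textup{(ii)}, there is a solution for $(\alpha',\Omega')$ if $\Omega'=\Omega$, or if $H$ is irreducible, so that $\ker d_\theta=\fz$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\ft$ be a maximal abelian subalgebra of the Lie algebra of holomorphic elements of $\Lie\cX_b$. Its flows preserve $I$, $b$ and all harmonic forms, and we restrict $\bT$ to the invariant subspaces. If $u=(f,\xi_0)\in\cN$ is invariant, its vector field $\tau$ commutes with $\ft$. By maximality $\tau\in\ft$, so $\tau$ preserves $b'$ for every invariant $v$.

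The field $\eta_f$ is also Hamiltonian for $\omega'$. Indeed, $\eta_f\ip\lambda$ is closed, and $(\eta_f\ip\lambda)\circ J=d^*(f\lambda)$. Since $J$ preserves harmonic $1$-forms, $\eta_f\ip\lambda$ is orthogonal to them, so it equals $df_\lambda$ for a unique $f_\lambda$ of mean zero. The components of $\tau\in\Lie\cX_{b'}$, transported to $\cV$, are therefore
\[
u'=\big(f+f_\lambda-d^c\phi(\eta_f),\ \Ad(e^{i\xi})\,\theta'(\tau)\big).
\]

Consider the equation
\begin{equation}\label{eq:ift}
\bT(\alpha',\lambda,v)-u'=0
\end{equation}
for invariant $v\in\cN^\perp$ and $u\in\cN$. At $(\alpha',\lambda)=(\alpha,0)$ it has the solution $v=0$, $u=(\hat S_\alpha,0)$, and for this $u$ we have $u'=u$ for every $v$. The derivative of \eqref{eq:ift} at this point is thus $(\dot v,\dot u)\mapsto\bL\dot v-\dot u$. By Lemma~\ref{lem:L} this is an isomorphism, and it remains one on the invariant subspaces because it commutes with the flows of $\ft$. The implicit function theorem now solves \eqref{eq:ift} for all $(\alpha',\lambda)$ near $(\alpha,0)$.

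To see that the solution is smooth, suppose that $v\in C^{k+4,\beta}\oplus C^{k+3,\beta}$, and work in holomorphic coordinates and frames. The second component of \eqref{eq:ift} expresses $\Delta'h'$ smoothly in terms of $h'$, $dh'$ and $\omega'$, so $h'\in C^{k+4,\beta}$. The first gives $\Delta'\log\det\omega'\in C^{k+1,\beta}$, so $\log\det\omega'\in C^{k+3,\beta}$. Differentiating this function once, we see that the first derivatives of a local potential of $\omega'$ have Laplacian in $C^{k+2,\beta}$. Hence $\phi\in C^{k+5,\beta}$, and we conclude by induction on $k$.

In case (i), \eqref{eq:ift} says that $b'$ is extremal, which proves (1). In case (ii), $\tau$ is vertical, and \eqref{eq:ift} says that $S_{\alpha'}(b')$ is constant and $\Lambda'F'-z'=\xi_0\in\ker d_\theta$. Thus
\[
\int_X|\xi_0|^2\,\omega'^{[n]}=\int_X\xi_0\wedge(\Lambda'F'-z')\,\omega'^{[n]} .
\]
If $\xi_0\in\fz$, the right-hand side is zero by the definition of $z'$. If $\Omega'=\Omega$, it equals $-\cF(\tau)$ for the constants $(0,\frac14)$. By Theorem~\ref{thm:futaki} this can be computed at $b$, where it is zero. In either case $\xi_0=0$, so $b'$ solves \eqref{eq:coupled}.
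\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG}
L. \'Alvarez-C\'onsul, M. Garcia-Fernandez and O. Garc\'ia-Prada,
\emph{Coupled equations for K\"ahler metrics and Yang--Mills connections},
Geom. Topol. \textbf{17} (2013) 2731--2812, \texttt{arXiv:1102.0991}.

\bibitem{Bo}
J. P. Bourguignon,
\emph{Invariants int\'egraux fonctionnels pour des \'equations aux d\'eriv\'ees partielles d'origine g\'eom\'etrique},
in `Partial differential equations' (Warsaw, 1990), 65--73.

\bibitem{DH}
R. Dervan and M. Hallam,
\emph{The universal structure of moment maps in complex geometry},
\texttt{arXiv:2304.01149} (2023).

\bibitem{D1}
S. K. Donaldson,
\emph{Remarks on gauge theory, complex geometry and $4$-manifold topology},
in `Fields Medallists' lectures', World Scientific, 1997, 384--403.

\bibitem{D2}
\bysame,
\emph{Symmetric spaces, K\"ahler geometry and Hamiltonian dynamics},
in `Northern California Symplectic Geometry Seminar', Amer. Math. Soc., 1999, 13--33.

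\bibitem{D3}
\bysame,
\emph{The Ding functional, Berndtsson convexity and moment maps},
\texttt{arXiv:1503.05173} (2015).

\bibitem{Fj}
A. Fujiki,
\emph{Moduli space of polarized algebraic manifolds and K\"ahler metrics},
Sugaku Expo. \textbf{5} (1992) 173--191.

\bibitem{FS}
A. Futaki and J. Shi,
\emph{An asymptotic slope of the $\alpha$-K-energy for the K\"ahler--Yang--Mills equations},
\texttt{arXiv:2512.12897} (2025).

\bibitem{GST}
O. Garc\'ia-Prada, D. Salamon and S. Trautwein,
\emph{Complex structures, moment maps, and the Ricci form},
\texttt{arXiv:1805.00536} (2018).

\bibitem{La}
A. Lahdili,
\emph{Automorphisms and deformations of conformally K\"ahler, Einstein--Maxwell metrics},
\texttt{arXiv:1708.01507} (2017).

\bibitem{LS}
C. LeBrun and S. R. Simanca,
\emph{Extremal K\"ahler metrics and complex deformation theory},
Geom. Funct. Anal. \textbf{4} (1994) 298--336.

\bibitem{Mab2}
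T. Mabuchi,
\emph{K-energy maps integrating Futaki invariants},
Tohoku Math. J. \textbf{38} (1986) 575--593.

\bibitem{Mab1}
\bysame,
\emph{Some symplectic geometry on compact K\"ahler manifolds (I)},
Osaka J. Math. \textbf{24} (1987) 227--252.

\bibitem{PY}
V. P. Pingali and C. Yao,
\emph{Uniqueness for the K\"ahler--Yang--Mills equations},
\texttt{arXiv:2608.24532} (2026).

\bibitem{Se}
S. Semmes,
\emph{Complex Monge--Amp\`ere and symplectic manifolds},
Amer. J. Math. \textbf{114} (1992) 495--550.

\bibitem{WW}
X. Wan and X. Wang,
\emph{Curvature of the base manifold of a Monge--Amp\`ere fibration and its existence},
\texttt{arXiv:1908.03955} (2019).

\end{thebibliography}
\end{document}
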